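\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmBp}{Theorem B$'$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Rp}{\mathbb{R}\cup\{+\infty\}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\dif}{\mathsf{d}}
\newcommand{\pa}{\partial}
\newcommand{\dom}[1]{\mathsf{dom}(#1)}
\newcommand{\interior}{\mathsf{int}\,}
\newcommand{\env}{\overline{\varphi}}

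\begin{document}

\title[Constant curvature with Li-normalization: a short proof]{A short proof of the Nie--Seppi theorem on constant Gauss-Kronecker curvature with Li-normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nie and Seppi foliated regular domains in affine $3$-space by complete surfaces of constant Gaussian curvature with Li-normalization, by solving a Monge-Amp\`ere problem whose boundary data are only lower semicontinuous and may be infinite. We give a short proof of their theorem, and of its counterpart in higher dimensions, from textbook Monge-Amp\`ere theory. One touching argument with the maximum of two functions replaces the generalized comparison principle, the auxiliary affine spheres over subdomains, and the convergence theorem for these spheres. The only barrier to be computed is an exact solution inside a paraboloid.
\end{abstract}

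\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$ ($n\geq2$) be a bounded convex domain, let $\alpha>0$ and put $\gamma=\frac{n+2}{\alpha}$. The search for complete convex hypersurfaces in the affine space $\A^{n+1}$ with constant Gauss-Kronecker curvature relative to A.-M.\ Li's $\alpha$-normal field leads to two Monge-Amp\`ere problems. The first describes an affine hypersphere in the cone $C$ dual to $\Omega$:
\begin{equation}\label{eqn_w}
\begin{cases}
\det\D^2w=(-w)^{-\gamma}\ \text{ in }\Omega,\\
w|_{\pa\Omega}=0.
\end{cases}
\end{equation}
The second has a parameter $\lambda>0$, and its unknown is a lower semicontinuous convex function $u:\overline\Omega\to\Rp$, with $\dom{u}:=\{u<+\infty\}$:
\begin{equation}\label{eqn_u}
\begin{cases}
\det\D^2u=\lambda(-w)^{-\gamma}\ \text{ in }V:=\interior\dom{u},\\
u|_{\pa\Omega}=\phi,\\
|\D u(x)|\to+\infty\ \text{ as $x\in V$ tends to $\pa V$}.
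\end{cases}
\end{equation}
The datum $\phi$ encodes a \emph{$C$-regular domain} in $\A^{n+1}$. The hypersurface is the graph of the Legendre transform of $u$, and the last condition makes it complete, that is, properly embedded.

For $\alpha=1$, Cheng and Yau \cite{CY} solved \eqref{eqn_w}, and Li, Simon and Chen \cite{LSC} solved \eqref{eqn_u} with smooth data. Other values of $\alpha$ were studied, again with smooth data, by Xiong--Yang \cite{XY} and Wu--Zhao \cite{WZ}. Semicontinuous data with $n=2$ and $\alpha=1$ were treated by Bonsante--Seppi \cite{BS} and Bonsante--Seppi--Smillie \cite{BSS} on the disk, and by Nie--Seppi \cite{NS0} on other domains. This paper gives a simpler proof of the subsequent results of Nie and Seppi \cite{NS}, which we now state.

\subsection*{Three-dimensional affine space}
We say that $\Omega$ satisfies the \emph{exterior sphere} (or \emph{circle}) \emph{condition} at $p\in\pa\Omega$ if it lies in a ball whose boundary contains $p$. When no point is named, this is required at every $p$. Write $\env$ for the convex envelope of $\phi$. The main theorem of \cite{NS} is the following.

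\begin{thmx}[Simplified version of Theorem \ref{thm_surface}]\label{thm_A}
Let $n=2$, $\alpha\in(0,1]$ and $\lambda>0$, and let $\Omega$ satisfy the exterior circle condition. If $\phi:\pa\Omega\to\Rp$ is lower semicontinuous and finite at three or more points, then \eqref{eqn_u} has exactly one solution $u$ that is smooth in $V$. The set $\dom{u}$ is the convex hull of $\dom{\phi}$, and $u=\env$ on its boundary.
\end{thmx}

The $\alpha$-normal field depends on the choice of a vertical vector, which we always take in $C$.

\begin{thmAp}
Let $\alpha\in(0,1]$ and let $C\subset\R^3$ be a proper convex cone whose dual domain $\Omega$ satisfies the exterior circle condition. Then any proper $C$-regular domain $D$ has a foliation $(\Sigma_k)_{k>0}$ such that $\Sigma_k$ is smooth, complete, locally strongly convex, asymptotic to $\pa D$, and of constant curvature $k$ relative to the $\alpha$-normal field. The function equal to $\log k$ on $\Sigma_k$ is convex on $D$.
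\end{thmAp}

\subsection*{Higher dimensions}
For general $n$, the following hypothesis is placed on $\phi$:
\begin{equation}\tag{H}\label{eqn_H}
\text{for each $p\in\pa\Omega$, some affine function $a$ has $a\geq\phi$ on $\pa\Omega$ and $a(p)=\phi(p)$.}
\end{equation}

\begin{thmx}[Simplified version of Theorem \ref{thm_hypersurface}]\label{thm_B}
Let $\gamma\geq n$ and $\lambda>0$. Let $\phi\in\C^0(\pa\Omega)$ satisfy \eqref{eqn_H} and be convex on every segment in $\pa\Omega$. Then $\det\D^2u=\lambda(-w)^{-\gamma}$ has exactly one convex generalized solution in $\Omega$ with boundary value $\phi$. It lies in $\C^0(\overline\Omega)\cap\C^\infty(\Omega)$ and its gradient blows up at $\pa\Omega$.
\end{thmx}

\begin{thmBp}
Let $0<\alpha\leq1+\frac2n$ and let $C\subset\R^{n+1}$ be any proper convex cone. The conclusions of Theorem A$'$ hold for every $C$-regular domain whose boundary function satisfies \eqref{eqn_H}.
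\end{thmBp}

\begin{thmx}[Simplified version of Theorem \ref{thm_sphere}]\label{thm_C}
For $\gamma\geq n$, problem \eqref{eqn_w} has exactly one convex generalized solution. It lies in $\C^0(\overline\Omega)\cap\C^\infty(\Omega)$ and its gradient blows up at $\pa\Omega$.
\end{thmx}

\begin{remark*}[about the statements]
Convexity on boundary segments is not written in \cite[Thm.\ B]{NS}, but it is necessary for $\phi$ to be the boundary value of a convex function. The range in \cite{NS} is $\gamma>n$; the gradient blowup of $w$ at $\gamma=n$ is due to Nie \cite{Nie}. We do not revisit the complementary results of \cite{NS} on $\gamma<n$ and on the failure of Theorem \ref{thm_A} for $\alpha>1$.
\end{remark*}

\subsection*{Comparison with earlier proofs}
Besides standard theory, the proof of Theorem \ref{thm_A} in \cite{NS} uses:
\begin{enumerate}[label=(\roman*)]
\item a barrier on simplices, whose Hessian is computed in an appendix, and another on balls;
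\item a generalized comparison principle for functions with infinite slope \cite[Lemma 6.4]{NS0};
\item the solutions of \eqref{eqn_w} on $V$ and on its $\delta$-neighborhoods in $\Omega$, and their uniform convergence as $\delta\to0$, which requires extending \cite[Prop.\ 7.8]{NS0} to $\gamma\neq4$;
\item criteria for infinite slope at a vertex and along an edge of a triangle \cite[Lemmas 8.3, 8.4]{NS0}.
\end{enumerate}
Two of these items have alternatives in the literature. Le \cite{Le} solved \eqref{eqn_w} for every $\gamma>0$ with a barrier simpler than the one on simplices, and Nie \cite{Nie} proved (iv) in all dimensions by a blow-up argument. These substitutions leave (ii) and (iii) in place, and we know of no earlier proof of Theorem \ref{thm_A} that avoids them.

Our main point is that (ii) and (iii) are unnecessary. Let $b$ be \emph{any} negative convex solution of $\det\D^2b=(-b)^{-\gamma}$. Wherever $b\geq w$ we have $\det\D^2b\geq(-w)^{-\gamma}$, so $\max(w,b)$ is a subsolution of the equation for $u$ with $\lambda=1$. The function $w$ takes care of $\pa\Omega$, and $b$ can be chosen freely to take care of the rest of $\pa V$. We take for $b$ an explicit solution inside a paraboloid. Looking at one minimum point (Lemma \ref{lemma_key}) then gives
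\begin{equation}\label{eqn_estimate}
\env-A\lambda^{\frac1n}d_U^{\,\theta}\leq u\leq\env\quad\text{in }U:=\interior\dom{\env},\qquad\theta:=\frac{2}{n+\gamma},
\end{equation}
where $d_U$ is the distance to $\pa U$ and $A$ depends only on $n$, $\gamma$ and the diameter of $\Omega$. Existence, uniqueness, the domain and boundary values of $u$, and the asymptotics of the leaves all come from this lemma. The same paraboloid solution replaces both barriers in (i). As for (iv), a vertex is handled by counting Monge-Amp\`ere mass, and an edge by a reflection.

Several ingredients are borrowed. Constructing $u$ by exhaustion below $\env$, and deducing concavity in the parameter from that of $\log\det$, follow \cite{NS0,NS}. That infinite slope prevents contact at the boundary is the idea behind (ii); see also \cite{BSS}. Powers of defining functions are customary barriers (see e.g.\ \cite{JW}), and for $\gamma=n+2$ our $b$ is the hyperboloid in another chart. The regularization of \eqref{eqn_w} used below and the exponent $\theta$ appear in \cite{Le}. The two slope statements are those of \cite{NS0,Nie}. We claim no novelty for the scaling behind the first, and the kinship of the second with strict convexity theorems is pointed out in \cite{Nie}. None of these results is assumed in our proofs.

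\subsection*{Organization of the paper}
Section \ref{sec_convex} lists the classical facts we use. Section \ref{sec_legendre} recalls how the geometric statements follow from the analytic ones, and is not needed afterwards. Theorems \ref{thm_C}, \ref{thm_B} and \ref{thm_A} are proved in Sections \ref{sec_sphere}, \ref{sec_hypersurface} and \ref{sec_surface}, respectively.

\section{Convex functions and Monge-Amp\`ere measures}\label{sec_convex}
Let $\LC(\R^n)$ be the set of lower semicontinuous convex functions $\R^n\to\Rp$ other than the constant $+\infty$. If $u\in\LC(\R^n)$ and $V=\interior\dom{u}$ is nonempty, then $u=+\infty$ outside $\overline V$, and
\begin{equation}\label{eqn_limit}
u(p)=\lim_{s\to0^+}u\big(p+s(y-p)\big)\qquad(p\in\pa V,\ y\in V).
\end{equation}
These rules also extend any finite convex function on a convex domain to an element of $\LC(\R^n)$ \cite[\S7]{Roc}, and boundary values are always meant in this sense. We say that $u$ has \emph{infinite slope} at $p\in\pa V$ if no affine function $a\leq u$ satisfies $a(p)=u(p)$. If $V$ is bounded and $u\in\C^1(V)$, then infinite slope at every point of $\pa V$ is equivalent to gradient blowup \cite[Thm.\ 26.1]{Roc}.

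Let $\LC(\pa\Omega)$ be the set of lower semicontinuous $\phi:\pa\Omega\to\Rp$ that are convex on each segment in $\pa\Omega$. By Carath\'eodory's theorem \cite[Cor.\ 17.1.5]{Roc}, the largest convex function that is at most $\phi$ on $\pa\Omega$ is
\begin{equation}\label{eqn_envelope}
\env(x)=\inf\Big\{\sum_{i=0}^ns_i\phi(p_i)\ \Big|\ p_i\in\pa\Omega,\ s_i\geq0,\ \sum s_i=1,\ \sum s_ip_i=x\Big\},
\end{equation}
where $0\cdot\infty=0$. The sum is a lower semicontinuous function of $(s_i,p_i)$ on a compact set. So the infimum is attained when finite, and $\env$ is lower semicontinuous, hence the supremum of its affine minorants. The formula shows that $\dom{\env}$ is the convex hull of $\dom{\phi}$. It also gives $\env=\phi$ on $\pa\Omega$: for $x\in\pa\Omega$, the $p_i$ with $s_i>0$ lie in a common face of $\overline\Omega$, on which $\phi$ is convex. Moreover:
\begin{equation}\label{eqn_segment}
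\text{each $x\in\Omega\cap\dom{\env}$ is the midpoint of a segment on which $\env$ is finite and affine.}
\end{equation}
Indeed, an optimal combination gives positive weight to two distinct points, say $p_0$ and $p_1$. Shifting weight between them yields $\env(x+s(p_1-p_0))\leq\env(x)+s(\phi(p_1)-\phi(p_0))$ for small $|s|$, and convexity forces equality.

For a convex function $u$, relations involving $\det\D^2u$ refer to the Monge-Amp\`ere measure, which assigns to a Borel set the volume of the set of subgradients at its points. By \eqref{eqn_segment}, every subgradient of $\env$ in $U=\interior\dom{\env}$ is shared by two points. Such vectors form a null set \cite[Lemma 1.1.12]{Gut}, so $\det\D^2\env=0$ in $U$.

We use the following classical results. Here $V$ is a bounded convex domain and $u,v,u_j$ are convex functions on it.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M_comp} \emph{Comparison.} If $\det\D^2u\leq\det\D^2v$ and $\liminf_{x\to\pa V}(u-v)\geq0$, then $u\geq v$ (\cite[Thm.\ 1.4.6]{Gut}, applied on an exhaustion of $V$).
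\item\label{M_touch} \emph{Touching.} If $\det\D^2u=f$ is continuous, $h$ is smooth and convex, and $u-h$ has a minimum at $x\in V$, then $\det\D^2h(x)\leq f(x)$ \cite[Prop.\ 1.3.4]{Gut}.
\item\label{M_exist} \emph{Existence and stability.} Let $f\geq0$ be bounded and continuous, and $g\in\C^0(\pa V)$. If $V$ is strictly convex or $g=0$, then $\det\D^2u=f$, $u|_{\pa V}=g$ has a unique convex solution in $\C^0(\overline V)$ \cite[Thms.\ 2.13, 2.14]{Fig}. A locally bounded sequence $(u_j)$ has a locally uniformly convergent subsequence, along which the measures converge weakly to that of the limit (\cite[Thm.\ 10.9]{Roc}, \cite[Lemma 1.2.3]{Gut}).
\item\label{M_alex} \emph{Alexandrov's theorem.} If $n=2$ and $\det\D^2u\geq c>0$, then $u$ is strictly convex (\cite{Ale}, \cite[Thm.\ 2.19]{Fig}).
\item\label{M_reg} \emph{Regularity.} Let $\det\D^2u=F(x,u)$ with $F$ smooth and positive. If $u$ is strictly convex, it is smooth. If $u$ agrees with an affine minorant at more than one point, the contact set has no extreme point in $V$ (\cite{Caf1,Caf2}, \cite[Ch.\ 4]{Fig}).
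\end{enumerate}
In particular, a solution as in \ref{M_reg} with infinite slope on all of $\pa V$ is smooth, because its contact sets are compact subsets of $V$ and hence single points.

\section{Li-normalization and Legendre transformation}\label{sec_legendre}
This section follows \cite{WZ,NS0,NS} and contains nothing new. Write points of $\A^{n+1}$ as $(y,\xi)\in\R^n\times\R$, with vertical vector $(0,1)\in C$. The dual domain of $C$ is
$$
\Omega=\{x\in\R^n\mid x\cdot y<\xi\ \text{ for all }(y,\xi)\in\overline C\setminus\{0\}\}.
$$
Let $u^*(y)=\sup_x(x\cdot y-u(x))$ be the Legendre transform. The $C$-regular domains are the sets $D=\{\xi>\env^*(y)\}$ with $\phi\in\LC(\pa\Omega)$, and $D$ is \emph{proper} (contains no line) exactly when $U\neq\emptyset$ \cite[\S5]{NS0}. Affine functions correspond to translates of $C$. Thus \eqref{eqn_H} asks, for each $p\in\pa\Omega$, for a translate of $C$ containing $D$ whose supporting hyperplane of slope $p$ is asymptotic to $D$.

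The $\alpha$-normal field $N$ of the graph of a locally strongly convex function $F$ is defined by
$$
\langle N^*,N\rangle=1,\quad\langle N^*,\dif N\rangle=0,\qquad\text{where }N^*=(\det\D^2F)^{-\frac1\gamma}(-\D F,1).
$$
The curvature is the determinant of the shape operator $\dif N$. For a smooth function $f$, put $X_f=(\D f,\,x\cdot\D f-f)$ and $\nu=(-x,1)$, so that $\langle\nu,X_f\rangle=-f$ and $\langle\nu,\dif X_f\rangle=0$. If $\D^2u>0$, then $X_u$ parametrizes the graph of $F=u^*$, and $N^*=(\det\D^2u)^{1/\gamma}\nu$. Therefore
$$
N=X_g\ \text{ with }g=-(\det\D^2u)^{-\frac1\gamma},\qquad\text{and the shape operator is }(\D^2u)^{-1}\D^2g.
$$
For $u=w$ we get $N=X_w$, so $X_w$ is an affine hypersphere. The equation in \eqref{eqn_u} says that $g=\lambda^{-1/\gamma}w$. This means that $N$ immerses into a dilate of that hypersphere, and it gives the constant curvature $k=\lambda^{-1-n/\gamma}$. Such graphs are called \emph{$(C,k)$-hypersurfaces}.

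With $\lambda=e^{-t}$ we have $\log k=(1+\frac n\gamma)t$. Hence Theorems A$'$ and B$'$ follow from Theorems \ref{thm_surface} and \ref{thm_hypersurface} through the next statement.

\begin{proposition}
For $t\in\R$, let $u_t$ be a smooth solution of \eqref{eqn_u} with $\lambda=e^{-t}$ and $V=U$ that satisfies \eqref{eqn_estimate}. Suppose $t\mapsto u_t(x)$ is concave and strictly increasing for each $x\in U$. Then the graphs of the $u_t^*$ are smooth, entire and asymptotic to $\pa D$. They foliate $D$, and $t$ is a convex function on $D$.
\end{proposition}
\begin{proof}
The supremum defining $G(y,t):=u_t^*(y)$ is attained at a point where $y$ is a subgradient, hence at a unique $x\in U$. So $\D u_t:U\to\R^n$ is a diffeomorphism and $u_t^*$ is smooth on $\R^n$. By \eqref{eqn_estimate},
$$
0\leq G(y,t)-\env^*(y)\leq\env(x)-u_t(x)\leq Ae^{-\frac tn}d_U(x)^\theta.
$$
The right side tends to $0$ as $y\to\infty$, which gives the asymptotics, and also as $t\to+\infty$. The function $G$ is jointly convex, being a supremum of such functions. It is strictly decreasing in $t$ because the supremum is attained in $U$. So $G(y,\cdot)$ maps $\R$ bijectively onto $(\env^*(y),+\infty)$, and the graphs foliate $D$. The epigraph of $t$ is the convex set $\{(y,\xi,t)\mid G(y,t)\leq\xi\}$.
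\end{proof}

\section{Monge-Amp\`ere equation of affine hyperspheres}\label{sec_sphere}
From now on $\gamma\geq n\geq2$. We put $\eta:=\frac{n+1}{n+\gamma}\in(0,1)$ and keep $\theta=\frac2{n+\gamma}$.

\begin{theorem}[Extended version of Theorem \ref{thm_C}]\label{thm_sphere}
Problem \eqref{eqn_w} has a unique convex generalized solution $w$. It lies in $\C^0(\overline\Omega)\cap\C^\infty(\Omega)$ and has infinite slope on $\pa\Omega$. If $\Omega$ satisfies the exterior sphere condition at $p$, then for some constant $A_p$,
\begin{equation}\label{eqn_wp}
-w(x)\leq A_p|x-p|^\eta\quad\text{in }\Omega.
\end{equation}
\end{theorem}

We first prove two lemmas, both of which will also be applied to $u$. A \emph{barrier} will mean a smooth, negative, convex solution of $\det\D^2b=(-b)^{-\gamma}$.

\begin{lemma}\label{lemma_barrier}
\begin{enumerate}[label=(\arabic*)]
\item\label{item_b1} There is a constant $A$, depending only on $n$, $\gamma$ and the diameter $L$ of $\Omega$, with the following property. For every convex domain $V\subset\Omega$ and $y\in V$, some barrier $b$ on a neighborhood of $\overline V$ has $b(y)=-A\,d_V(y)^\theta$.
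\item\label{item_b2} If $\Omega$ satisfies the exterior sphere condition at $p$, then some barrier $b$ on $\Omega$, continuous on $\overline\Omega$, satisfies $-b\leq A_p|x-p|^\eta$ for a constant $A_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=(x',x_n)$ and let $\rho=x_n+\sigma-\frac\kappa2|x'|^2$, with $\kappa>0$ and $\sigma\in\R$. On $\{\rho>0\}$,
$$
\D^2(-\rho^\eta)=\eta\rho^{\eta-1}\big(\kappa|\dif x'|^2+(1-\eta)\rho^{-1}(\dif\rho)^2\big)>0.
$$
The coframe $(\dif x',\dif\rho)$ has determinant $1$, and $n\eta-n-1=-\gamma\eta$. So this form has determinant $\eta^n(1-\eta)\kappa^{n-1}\rho^{-\gamma\eta}$, and
$$
b=-\left(\frac{\rho^{n+1}}{\eta^n(1-\eta)\,\kappa^{n-1}}\right)^{\frac1{n+\gamma}}
$$
is a barrier on $\{\rho>0\}$.

\ref{item_b1} Let $\delta=d_V(y)$. Put the origin at a point of $\pa V$ nearest to $y$, with $y=(0,\delta)$ and $V\subset\{x_n>0\}$. Take $\sigma=2\delta$ and $\kappa=2\delta/L^2$. Then $\rho\geq\delta$ on $\overline V$, and $\rho(y)^{n+1}\kappa^{1-n}=3^{n+1}(L^2/2)^{n-1}\delta^2$.

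\ref{item_b2} Arrange that $p=0$ and $\Omega\subset\{|x|^2<2Rx_n\}$. Take $\sigma=0$ and $\kappa=1/R$. Then $0<\rho\leq|x|$ in $\Omega$.
\end{proof}

\begin{lemma}\label{lemma_cone}
Let $u$ be convex on a convex domain $V$ and let $p\in\pa V$. If $\det\D^2u\geq c|x-p|^{-n}$ in $V$ for some $c>0$, then $u$ has infinite slope at $p$.
\end{lemma}
\begin{proof}
Otherwise, after translating and subtracting an affine function, we have $p=0$ and $u\geq0=u(0)$. Take balls $B=B(y,r)$ and $B'=B(y,2r)$ with $\overline{B'}\subset V$, and let $M=\sup_{B'}u$. For $0<s\leq1$, convexity gives $0\leq u\leq sM$ on $sB'$. So every subgradient at a point of $sB$ has norm at most $sM/(sr)=M/r$. Thus the truncated cone $\Gamma=\bigcup_{0<s\leq1}sB\subset V$ has finite Monge-Amp\`ere mass. But $\int_\Gamma|x|^{-n}\dif x=+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sphere}]
Any solution $w$ is negative in $\Omega$, so lower semicontinuity makes it continuous on $\overline\Omega$. If it had a subgradient $\zeta$ at $p\in\pa\Omega$, then $-w\leq|\zeta||x-p|$. Since $\gamma\geq n$, this gives $\det\D^2w\geq c|x-p|^{-n}$, contradicting Lemma \ref{lemma_cone}. So $w$ has infinite slope on $\pa\Omega$, and it is smooth by \ref{M_reg}.

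Next, let $\eps\geq0$, and let $w_\eps\in\C^0(\overline\Omega)$ be a convex solution of
\begin{equation}\label{eqn_eps}
\det\D^2w_\eps=(\eps-w_\eps)^{-\gamma},\qquad w_\eps|_{\pa\Omega}=0.
\end{equation}
Then $w_\eps\geq b$ for every barrier $b$ on $\Omega$ that is continuous on $\overline\Omega$. Indeed, a negative minimum of $w_\eps-b$ would lie in $\Omega$, where \ref{M_touch} gives $(-b)^{-\gamma}\leq(\eps-w_\eps)^{-\gamma}$, contrary to $w_\eps<b$. For $\eps=0$, taking $b$ to be a second solution proves uniqueness, and taking $b$ from Lemma \ref{lemma_barrier}\ref{item_b2} proves \eqref{eqn_wp}.

For existence, fix $\eps\in(0,1]$ and let $z$ solve $\det\D^2z=\eps^{-\gamma}$, $z|_{\pa\Omega}=0$. The convex functions $v$ with $z\leq v\leq0$ form a compact convex subset of $\C^0(\overline\Omega)$. Send $v$ to the solution with right side $(\eps-v)^{-\gamma}$ and boundary value $0$. By \ref{M_comp} and \ref{M_exist}, this is a continuous map of that set to itself. Schauder's fixed point theorem gives a solution of \eqref{eqn_eps}.

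By the second paragraph and Lemma \ref{lemma_barrier}\ref{item_b1}, we have $-A\,d_\Omega^{\,\theta}\leq w_\eps\leq0$. So along a sequence $\eps\to0$, the $w_\eps$ converge to a convex function $w$ with boundary value $0$. The right sides in \eqref{eqn_eps} have a common positive lower bound, so $w\not\equiv0$, and hence $w<0$ in $\Omega$. By \ref{M_exist}, $w$ solves \eqref{eqn_w}.
\end{proof}

\section{Monge-Amp\`ere equation of \texorpdfstring{$(C,k)$}{(C,k)}-hypersurfaces}\label{sec_hypersurface}
We solve the problem in every dimension under a boundary condition weaker than the one in \eqref{eqn_u}.

\begin{theorem}[Extended version of Theorem \ref{thm_B}]\label{thm_hypersurface}
Let $\phi\in\LC(\pa\Omega)$ with $U:=\interior\dom{\env}\neq\emptyset$. For each $\lambda>0$ there is a unique $u\in\LC(\R^n)$ such that
\begin{equation}\label{eqn_weak}
\begin{cases}
V:=\interior\dom{u}\text{ is a nonempty subset of }\Omega,\\
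\det\D^2u=\lambda(-w)^{-\gamma}\text{ in }V,\qquad u|_{\pa\Omega}=\phi,\\
\text{at each point of $\pa V\cap\Omega$, either $u=\env$ or $u$ has infinite slope.}
\end{cases}
\end{equation}
It has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item\label{item_h1} We have $V=U$, estimate \eqref{eqn_estimate} holds, and $u=\env$ outside $U$.
\item\label{item_h2} Suppose the solutions $u_t$ with $\lambda=e^{-t}$ are smooth in $U$. Then for each $x\in U$, the map $t\mapsto u_t(x)$ is a concave increasing bijection from $\R$ onto $(-\infty,\env(x))$.
\item\label{item_h3} Under \eqref{eqn_H}, $u$ lies in $\C^0(\overline\Omega)\cap\C^\infty(\Omega)$ and has infinite slope on $\pa\Omega$.
\end{enumerate}
\end{theorem}

Both existence and uniqueness rest on the next lemma. It does not assume that $\env$ is finite on $V$; this is part of the conclusion.

\begin{lemma}\label{lemma_key}
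Let $u$ be a convex solution of $\det\D^2u=\lambda(-w)^{-\gamma}$ on a convex domain $V\subset\Omega$. Suppose that every $p\in\pa V$ with $u(p)<\env(p)$ lies in $\Omega$ and is a point of infinite slope of $u$. Then
$$
\env\leq u+A\lambda^{\frac1n}d_V^{\,\theta}\quad\text{in }V.
$$
\end{lemma}
\begin{proof}
Fix $y\in V$ and take $b$ from Lemma \ref{lemma_barrier}\ref{item_b1}. Let $a\leq\env$ be affine and let $m>\lambda^{1/n}$. We claim that
$$
u-a-m\max(w,b)\geq0\quad\text{on }\overline V.
$$
If not, this lower semicontinuous function attains a negative minimum at some $x\in\overline V$. There $u(x)<a(x)\leq\env(x)$. By hypothesis, $x\in\Omega$, and either $x\in V$ or $u$ has infinite slope at $x$.

Choose $h\in\{w,b\}$ with $h(x)=\max(w,b)(x)$. Then $u-a-mh$ also attains its minimum over $\overline V$ at $x$. Since $h$ is convex, and smooth near $x$, the vector $\D a+m\D h(x)$ is a subgradient of $u$ at $x$. Hence $x\in V$. Now \ref{M_touch} and $w(x)\leq h(x)<0$ give
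$$
\lambda(-w(x))^{-\gamma}\geq m^n\det\D^2h(x)=m^n(-h(x))^{-\gamma}\geq m^n(-w(x))^{-\gamma},
$$
contrary to the choice of $m$. This proves the claim.

In particular $a(y)\leq u(y)-mb(y)=u(y)+mA\,d_V(y)^\theta$. Let $m\to\lambda^{1/n}$ and take the supremum over $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_hypersurface}]
\emph{Uniqueness.} Let $u$ satisfy \eqref{eqn_weak}. By convexity $u\leq\env$, so $U\subset V$. Lemma \ref{lemma_key} shows that $\env$ is finite on $V$, so $V=U$, and it then gives \eqref{eqn_estimate}. The difference of two solutions therefore tends to $0$ at $\pa U$, and they coincide by \ref{M_comp}.

\emph{Existence and \ref{item_h1}.} Exhaust $U$ by strictly convex domains $U_j$ with $\overline{U_j}\subset U$. By \ref{M_exist}, the equation has a solution $u_j$ on $U_j$ equal to $\env$ on $\pa U_j$. Since $\det\D^2\env=0$, we have $u_j\leq\env$ by \ref{M_comp}. The boundary hypothesis of Lemma \ref{lemma_key} is vacuous for $u_j$, and $d_{U_j}\leq d_U$. So $u_j$ satisfies \eqref{eqn_estimate} on $U_j$. By \ref{M_exist}, a subsequence converges to a solution $u$ of the equation on $U$ that satisfies \eqref{eqn_estimate}. Applying \eqref{eqn_limit} to $u$ and $\env$ gives $u=\env$ on $\pa U$, and both equal $+\infty$ outside $\overline U$. In particular $u=\phi$ on $\pa\Omega$, and \eqref{eqn_weak} holds.

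\ref{item_h2} Let $t=(1-s)t_0+st_1$ with $0<s<1$, and put $v=(1-s)u_{t_0}+su_{t_1}$. Concavity of $\log\det$ gives $\det\D^2v\geq\det\D^2u_t$, and $u_t-v\to0$ at $\pa U$ by \eqref{eqn_estimate}. Hence $u_t\geq v$ by \ref{M_comp}, which is the concavity in $t$. By \eqref{eqn_estimate}, $u_t(x)\to\env(x)$ as $t\to+\infty$. Since $u_t\leq\env$ and $u_t$ is strictly convex, \eqref{eqn_segment} gives $u_t(x)<\env(x)$. Finally, a concave function on $\R$ that stays strictly below its finite limit at $+\infty$ is strictly increasing and tends to $-\infty$ at $-\infty$.

\ref{item_h3} Under \eqref{eqn_H}, $\phi$ is finite, so $U=\Omega$. Fix $p\in\pa\Omega$ and take $a$ from \eqref{eqn_H}. Then $u\leq\env\leq a$ on $\overline\Omega$ with equality at $p$, so the lower semicontinuous function $u|_{\overline\Omega}$ is continuous at $p$. By \ref{M_comp}, the inequality improves to $u\leq a+\lambda^{1/n}w$, still with equality at $p$. Since $w$ has infinite slope at $p$, so does $u$. Smoothness follows from \ref{M_reg}.
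\end{proof}

\section{Monge-Amp\`ere equation of \texorpdfstring{$(C,k)$-surfaces ($n=2$)}{(C,k)-surfaces (n=2)}}\label{sec_surface}
In the plane, the solution just constructed is smooth and has the required slopes without hypothesis \eqref{eqn_H}.

\begin{theorem}[Extended version of Theorem \ref{thm_A}]\label{thm_surface}
Let $\Omega\subset\R^2$ be any bounded convex domain, $\gamma\geq2$, $\lambda>0$, and $\phi\in\LC(\pa\Omega)$ with $U:=\interior\dom{\env}\neq\emptyset$. There is a unique $u\in\LC(\R^2)$ such that
\begin{equation}\label{eqn_strong}
\begin{cases}
V:=\interior\dom{u}\text{ is a nonempty subset of }\Omega,\\
\det\D^2u=\lambda(-w)^{-\gamma}\text{ in }V,\qquad u|_{\pa\Omega}=\phi,\\
\text{$u$ has infinite slope at each point of $\pa V\cap\Omega$.}
\end{cases}
\end{equation}
It has the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{item_s1} We have $V=U$, and $u$ is smooth in $U$.
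\item\label{item_s2} Estimate \eqref{eqn_estimate} holds, and $u=\env$ outside $U$.
\item\label{item_s3} If $u_t$ is the solution with $\lambda=e^{-t}$ and $x\in U$, then $t\mapsto u_t(x)$ is a concave increasing bijection from $\R$ onto $(-\infty,\env(x))$.
\item\label{item_s4} If $\gamma\geq4$, then $u$ has infinite slope at each $p\in\pa U\cap\pa\Omega$ where the exterior circle condition holds.
\end{enumerate}
\end{theorem}

This contains all of \cite[Thm.\ 8.1]{NS}. That statement asks for a convex $f\in\C^0(\overline U)$ that vanishes on $\pa U$ and satisfies $\env+f\leq u$. Since $d_U$ is concave, we may take $f=-A\lambda^{1/2}d_U^{\,\theta}$.

\begin{proof}
Since \eqref{eqn_strong} implies \eqref{eqn_weak}, the only candidate is the function $u$ of Theorem \ref{thm_hypersurface}. As $w$ is bounded, $\det\D^2u$ has a positive lower bound in $U$. So $u$ is smooth there by \ref{M_alex} and \ref{M_reg}, and Theorem \ref{thm_hypersurface} gives \ref{item_s1}--\ref{item_s3}. It remains to examine the slopes.

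Suppose that an affine function $a\leq u$ agrees with $u$ at some $q\in\pa U\cap\Omega$. Then $\env(q)=u(q)$ is finite. By \eqref{eqn_segment}, $\env$ is affine on a segment $[q-e,q+e]$. We have $a\leq u\leq\env$ with equality at the midpoint, so $u=a$ on the whole segment. Choose $y\in U$ off the line through the segment, and put
$$
z(s,t)=(u-a)\big(q+\tfrac s2e+\tfrac t2(y-q)\big),\qquad|s|\leq1,\ 0\leq t\leq1.
$$
For $t>0$ the argument lies in $U$, so $\det\D^2z\geq c>0$ there. The function $z$ is convex and $z\geq0=z(s,0)$, so it is nondecreasing in $t$. Hence its reflection $Z(s,t)=z(s,|t|)$ is convex on $(-1,1)^2$. The inequality $\det\D^2Z\geq c$ holds off the axis $t=0$, and so on the whole square, as the axis has zero area. But $Z$ vanishes on the axis, contradicting \ref{M_alex}. Thus $u$ satisfies \eqref{eqn_strong}.

For \ref{item_s4}, note that $\gamma\eta=\frac{3\gamma}{2+\gamma}\geq2$ when $\gamma\geq4$. By \eqref{eqn_wp},
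$$
\det\D^2u\geq\lambda A_p^{-\gamma}|x-p|^{-\gamma\eta}\geq c'|x-p|^{-2}\quad\text{in }U
$$
for some $c'>0$, and Lemma \ref{lemma_cone} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
The exterior circle condition makes $\Omega$ strictly convex. So $\phi\in\LC(\pa\Omega)$, and three points of $\dom{\phi}$ span a triangle, whence $U\neq\emptyset$. Every solution of \eqref{eqn_u} is finite on this triangle and therefore satisfies \eqref{eqn_strong}. This gives uniqueness. Since $\gamma=4/\alpha\geq4$, the solution of \eqref{eqn_strong} has infinite slope on all of $\pa U$, so it solves \eqref{eqn_u}. By \ref{item_s2}, $\dom{u}=\dom{\env}$, which is the convex hull of $\dom{\phi}$, and $u=\env$ on its boundary.
\end{proof}

\begin{remark}
The appeal to \ref{M_alex} for the slope at $q$ can be replaced by a classical computation, since $z$ is smooth for $t>0$. Convexity gives $0\leq z\leq Mt$ for some $M$. Hence $|z_s|\leq2Mt$ and $0\leq z_t\leq2M$ for $|s|\leq\frac12$ and $0<t\leq\frac12$. From $z_{ss}z_{tt}\geq c$ and the Cauchy--Schwarz inequality on $|s|\leq\frac12$, we get
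$$
c\leq\int z_{ss}\,\dif s\int z_{tt}\,\dif s\leq4Mt\int z_{tt}\,\dif s.
$$
So $\iint z_{tt}\,\dif s\,\dif t$ diverges, whereas the bound on $z_t$ shows that it is at most $2M$.
\end{remark}

\end{document}
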